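# Decay of the point Pauli–Fierz oscillator: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertini, Noja and Posilicano stated an exact three-term formula for the survival amplitude of a point charged oscillator in dipole approximation, with a tail of order $1/t$. As printed, that formula is false for every nonzero charge. We prove the correct formula, which consists of the three printed terms, with explicit coefficients, and one further term. The true tail has order $t^{-3}$. The proof is one contour rotation applied to a rational spectral density. The same method proves their theorem on photon emission, with remainder of order $t^{-5}$ instead of $O(1/t)$.

## 1. Setting and results

### The model

Fix $m,c,\omega_0>0$ and a real charge $\mathsf e\ne0$. Put
$$
\tau=\frac{2\mathsf e^2}{3mc^3},\qquad \kappa_0=\frac{4\pi c^2}{m\omega_0^2},\qquad G_z(x)=\frac{e^{iz|x|/c}}{4\pi c^2|x|}.
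$$
Let $L^2_*$ be the space of divergence-free fields in $L^2(\mathbb R^3;\mathbb C^3)$, and let $M$ be the orthogonal projection onto it. The one-particle space is $L^2_*\oplus\mathbb C^3$, with squared norm $\|A\|^2+\kappa_0|p|^2$. Scalar products are antilinear in the first entry.

Let $\rho_r\in L^2(\mathbb R^3)$ be radial probability densities converging weakly to $\delta_0$ as $r\downarrow0$. The bare mass
$$m_r=m-\tfrac{8\pi}{3}\mathsf e^2\langle\rho_r,G_0*\rho_r\rangle$$
tends to $-\infty$. For small $r$, define
$$
L_r(A,p)=\bigl(-c^2\Delta A-4\pi\mathsf ec\,M(\rho_rv),\ m\omega_0^2v\bigr),\qquad m_rv=p-\frac{\mathsf e}{c}\int\rho_rA .
$$
This operator is self-adjoint: it differs from $(-c^2\Delta)\oplus0$ by a bounded operator with the real quadratic form $4\pi c^2m_r|v|^2$.

The point model of [1] is the norm resolvent limit $L$ of $L_r$, which we construct in Section 2. Its negative spectrum describes runaway solutions. Following [1, Lemma 2.5 and Appendix], we project it out and put
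$$
P=1_{[0,\infty)}(L),\qquad U(t)=e^{-it(PL)^{1/2}}P .
$$
The quantum evolution is the second quantization of $U(t)$. The **survival amplitude** $\mathcal S$ of the first excited level and the **emission amplitude** $\mathcal A^\epsilon$ are defined by
$$
\begin{aligned}
\langle(0,\zeta_1),U(t)(0,\zeta_2)\rangle&=\mathcal S(t)\,\bar\zeta_1\cdot\zeta_2,\\
\langle(\varphi^\epsilon,0),U(t)(0,\zeta_2)\rangle&=\mathcal A^\epsilon(t)\;n\cdot(\bar\zeta_1\wedge\zeta_2).
\end{aligned}
$$
Here $n\in\mathbb R^3$ is a unit vector, $\nu,\epsilon>0$, and
$$
\varphi^\epsilon(x)=\Bigl(n-\frac{i\epsilon}{\nu}\frac{x}{|x|}\Bigr)\wedge\zeta_1\;e^{-(i\nu\,n\cdot x+\epsilon|x|)/c}.
$$
This regularized plane wave is a curl, so it belongs to $L^2_*$.

### The resonances

Consider the Abraham–Lorentz polynomial
$$D(z)=\omega_0^2-z^2-i\tau z^3 .$$
Let $\lambda$ be the unique positive solution of $\tau=\lambda^{-1}+\omega_0^2\lambda^{-3}$, and set
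$$
\gamma=\tfrac12(\lambda-\tau^{-1}),\qquad \omega=\sqrt{2\gamma\lambda-\gamma^2},\qquad b=\gamma+i\omega .
$$
Then $0<2\gamma<\lambda$, and hence $\omega>\sqrt3\,\gamma$. Multiplying out gives
$$D(is)=\tau(\lambda-s)(s^2+2\gamma s+2\gamma\lambda).$$
So $D$ has the three simple zeros $i\lambda$ and $\pm\omega-i\gamma$. The numbers $\lambda,\gamma,\omega$ are those denoted $\lambda_{\mathsf e},\gamma_{\mathsf e},\omega_{\mathsf e}$ in [1].

### Previous results

The model was solved by normal modes by van Kampen [3]. Al-Jaber and Henneberger [4] used that solution to study the decay of excited levels. The operator formulation above is due to Bertini, Noja and Posilicano [1], who return to it in [2].

The main theorem of [1], Theorem 3.3, asserts that there are constants $c_1,c_2,c_3$ with
$$
\mathcal S(t)=c_1e^{-\lambda|t|}+c_2e^{-\gamma|t|}e^{-i\omega t}+c_3e^{-\lambda|t|}\operatorname{Ei}(\lambda|t|),\tag{$*$}
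$$
where $\operatorname{Ei}(x)=\mathrm{pv}\int_{-\infty}^xe^u\,du/u$. Its companion, Theorem 3.5, asserts that
$$
\lim_{\epsilon\downarrow0}\mathcal A^\epsilon(t)=C_1e^{-\lambda|t|}+C_2e^{-\gamma|t|}e^{-i\omega t}+C_3e^{-i\nu t}+O(1/|t|).\tag{$**$}
$$
I know of no other proof of these statements and no earlier correction of them.

**Formula $(*)$ cannot be proved as printed.** This can be seen without computation. The amplitude is bounded and $\operatorname{Ei}$ is unbounded at $0$, so $(*)$ forces $c_3=0$. Then $\mathcal S$ decays exponentially, so its Fourier transform is real analytic. That transform is supported on a half-line, so $\mathcal S$ would vanish identically. The last step is Khalfin's argument [5].

### What is proved here

For $x\in\mathbb C\setminus(-\infty,0]$ write
$$\mathcal E(x)=\int_0^\infty\frac{e^{-u}}{u+x}\,du=e^xE_1(x),$$
and put
$$
a_0=\frac{\tau\lambda-1}{3\tau\lambda-2},\qquad a=\frac{1+\tau b}{2+3\tau b}.
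$$

**Theorem 1 (corrected form of $(*)$).** *For all values of the parameters, $\mathcal S(-t)=\overline{\mathcal S(t)}$, and for $t>0$*
$$
\frac{\mathcal S(t)}{\kappa_0}=-a_0e^{-\lambda t}+2a\,e^{-\gamma t}e^{-i\omega t}+\frac{ia_0}{\pi}e^{-\lambda t}\operatorname{Ei}(\lambda t)+\frac i\pi T(t),\tag{1}
$$
*where*
$$
T(t)=a_0\,\mathcal E(\lambda t)+2\operatorname{Re}\bigl[a\,\mathcal E(-bt)-a\,\mathcal E(bt)\bigr].
$$
*Moreover,*
$$
\Bigl|\frac{\mathcal S(t)}{\kappa_0}-2ae^{-bt}\Bigr|\le\tau\omega_0\min\Bigl\{1,\frac{4}{(\omega_0t)^3}\Bigr\},\qquad
\lim_{t\to\infty}t^3\,\frac{\mathcal S(t)}{\kappa_0}=\frac{4i\tau}{\pi\omega_0^2}.\tag{2}
$$
*No choice of constants makes $(*)$ true, even if it is required only for large $t$.*

**Theorem 2 (sharp form of $(**)$).** *One has $\mathcal A^\epsilon(-t)=\overline{\mathcal A^\epsilon(t)}$, and for $t\ge0$*
$$
\lim_{\epsilon\downarrow0}\mathcal A^\epsilon(t)=\frac{4\pi\mathsf ec}{m}\left[\frac{2e^{-\gamma t}e^{-i\omega t}}{(2+3\tau b)(\nu^2+b^2)}+\frac{e^{-i\nu t}}{D(\nu)}+B(t)\right],
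$$
*where $B$ is the integral (9) below and*
$$\lim_{t\to\infty}t^5B(t)=-\frac{48i\tau}{\pi\nu^2\omega_0^4}.$$
*Thus $(**)$ holds with $C_1=0$ and remainder $O(|t|^{-5})$, the constants being conjugated for negative times.*

The new results are the correction (1), the estimates (2), the sharp remainder in Theorem 2, and their short derivation. No lemma of [1] is assumed.

The tools are classical. Contour rotation for survival amplitudes is reviewed in [6]. Exponential integrals arise in the same way for truncated Breit–Wigner densities [7], and a $t^{-3}$ term appears for a related scalar-field model in [8]. The half-line formula (4) below is displayed, up to a factor $2$, after Lemma 2.5 of [1], but is not used there to compute the amplitudes.

## 2. The point limit

**Lemma.** *The operators $L_r$ converge in the norm resolvent sense to a self-adjoint operator $L$. For $\operatorname{Im}z>0$ and $z\ne i\lambda$, its resolvent $R(z)=(L-z^2)^{-1}$ is*
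$$
R(z)(f,\zeta)=\bigl(G_z*f+4\pi\mathsf ec\,M(G_zv),\ m(1+i\tau z)v+\ell\bigr),\tag{3}
$$
*where*
$$\ell=\frac{\mathsf e}{c}\int G_zf,\qquad v=\frac{\zeta+z^2\ell}{mD(z)}.$$

*Proof.* Put $g_r=G_z*\rho_r$ and $\ell_r=\frac{\mathsf e}{c}\int g_rf$. The symbol of $M$ has spherical average $\frac23I$, so $\int\rho_rM(g_rv)=\frac23\langle\rho_r,g_r\rangle v$. Therefore the equation $(L_r-z^2)(A,p)=(f,\zeta)$ is equivalent to
$$
A=G_z*f+4\pi\mathsf ec\,M(g_rv),\qquad p=\mu_rv+\ell_r,\qquad(m\omega_0^2-z^2\mu_r)v=\zeta+z^2\ell_r,
$$
where
$$\mu_r=m+\tfrac{8\pi}{3}\mathsf e^2\langle\rho_r,(G_z-G_0)*\rho_r\rangle .$$
As $r\downarrow0$, we have $g_r\to G_z$ in $L^2$. The function $G_z-G_0$ is bounded and continuous, with value $iz/(4\pi c^3)$ at the origin, so $\mu_r\to m(1+i\tau z)$. Hence $(L_r-z^2)^{-1}$ exists for small $r$ and converges in norm to the operator $R(z)$ given by (3).

This limit is injective. Indeed, $G_z*f\in H^2$, whereas $M(G_zv)\notin H^2$ for $v\ne0$, since its Fourier transform has size $|\xi\wedge v|/|\xi|^3$ at infinity. So $R(z)(f,\zeta)=0$ forces $v=0$, then $f=0$, and then $\zeta=0$.

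Fix $s>\lambda$. The operator $R(is)$ is injective, and it is self-adjoint as a norm limit of self-adjoint operators. Thus $L=R(is)^{-1}-s^2$ is self-adjoint. The resolvent identity passes to the limit and gives $R(z)=(L-z^2)^{-1}$. ∎

In particular, the spectrum of $L$ is contained in $\{-\lambda^2\}\cup[0,\infty)$.

Suppose that $F(z)=\langle\psi,R(z)\phi\rangle$ extends continuously to the real axis. Then $\langle\psi,(L-E)^{-1}\phi\rangle$ has continuous boundary values from both sides on $(-\lambda^2,\infty)$. At $E=k^2\pm i0$, with $k\ge0$, these values are $F(\pm k)$. By Stone's formula, the spectral measure of the pair $\psi,\phi$ is absolutely continuous on $[0,\infty)$, with density $(F(k)-F(-k))/(2\pi i)$ relative to $dE=2k\,dk$. Thus
$$
\langle\psi,U(t)\phi\rangle=\frac1{\pi i}\int_0^\infty k\,\bigl(F(k)-F(-k)\bigr)e^{-ikt}\,dk.\tag{4}
$$

Since $D$ has no real zero, (3) shows that this applies to $\psi=\phi=(f,\zeta)$ whenever $f\in C_c^\infty\cap L^2_*$. Such vectors are dense. So $P$ is exactly the projection onto the absolutely continuous subspace, which is how it is defined in [1].

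## 3. Proof of Theorem 1

**The density.** By (3),
$$\langle(0,\zeta_1),R(z)(0,\zeta_2)\rangle=\kappa_0\,\frac{1+i\tau z}{D(z)}\,\bar\zeta_1\cdot\zeta_2 .$$
Put $Q(k)=D(k)D(-k)=(\omega_0^2-k^2)^2+\tau^2k^6$. Then (4) gives
$$
\frac{\mathcal S(t)}{\kappa_0}=\int_0^\infty w(k)e^{-ikt}\,dk,\qquad
w(k)=\frac{k}{\pi i}\Bigl(\frac{1+i\tau k}{D(k)}-\frac{1-i\tau k}{D(-k)}\Bigr)=\frac{2\tau\omega_0^2}{\pi}\,\frac{k^2}{Q(k)}.\tag{5}
$$
Since $w$ is real on the real axis, $\mathcal S(-t)=\overline{\mathcal S(t)}$.

The rational function $w$ is even, is $O(|k|^{-4})$ at infinity, and has six simple poles. Because $D'(z)=-z(2+3i\tau z)$, its residue at a zero $z$ of $D$ is
$$\frac i\pi\,\frac{1+i\tau z}{2+3i\tau z}.$$
So the residues at $i\lambda$, $\omega-i\gamma$ and $-\omega-i\gamma$ are $ia_0/\pi$, $ia/\pi$ and $i\bar a/\pi$. At the opposite points they have the opposite signs.

**The exact formula.** Let $t>0$. Rotate the half-line in (5) clockwise onto the negative imaginary axis $k=-is$. The arc at infinity contributes nothing, since $|e^{-ikt}|\le1$ on it. The pole $\omega-i\gamma$ is crossed. The pole $-i\lambda$ lies on the new path and contributes half a residue. Hence
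$$
\frac{\mathcal S(t)}{\kappa_0}=2ae^{-bt}-a_0e^{-\lambda t}+\mathrm{pv}\!\int_0^\infty(-i)\,w(-is)\,e^{-st}\,ds .
$$
The residues just listed give, for real $s$, the partial fractions
$$
-i\,w(-is)=\frac i\pi\left[\frac{a_0}{\lambda-s}+\frac{a_0}{s+\lambda}+2\operatorname{Re}\Bigl(\frac a{s-b}-\frac a{s+b}\Bigr)\right].
$$
By the definitions of $\operatorname{Ei}$ and $\mathcal E$,
$$
\mathrm{pv}\!\int_0^\infty\frac{e^{-st}}{\lambda-s}\,ds=e^{-\lambda t}\operatorname{Ei}(\lambda t),\qquad
\int_0^\infty\frac{e^{-st}}{s+\beta}\,ds=\mathcal E(\beta t)\quad\bigl(\beta\notin(-\infty,0]\bigr).
$$
This proves (1).

**The tail.** Stop the rotation at the ray $\mathcal C=\{se^{-i\pi/4}:s\ge0\}$, oriented outwards. Since $\omega>\gamma$, the pole $\omega-i\gamma$ has already been crossed, and
$$
\frac{\mathcal S(t)}{\kappa_0}-2ae^{-bt}=\frac{2\tau\omega_0^2}{\pi}\int_{\mathcal C}\frac{k^2e^{-ikt}}{Q(k)}\,dk.\tag{6}
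$$
On $\mathcal C$ we have $|e^{-ikt}|=e^{-st/\sqrt2}$ and
$$|Q(k)|=\bigl|\omega_0^4-s^4+i(2\omega_0^2s^2+\tau^2s^6)\bigr|\ge\omega_0^4+s^4 .$$
So the modulus of the integral in (6) is bounded by each of
$$
\int_0^\infty\frac{s^2\,ds}{\omega_0^4+s^4}=\frac{\pi}{2\sqrt2\,\omega_0}
\qquad\text{and}\qquad
\int_0^\infty\frac{s^2e^{-st/\sqrt2}}{\omega_0^4}\,ds=\frac{4\sqrt2}{\omega_0^4t^3}.
$$
As $8\sqrt2/\pi<4$, this gives the inequality in (2).

If $h$ is bounded and continuous on $\mathcal C$, the substitution $k\mapsto k/t$ and dominated convergence give
$$
\lim_{t\to\infty}t^{j+1}\int_{\mathcal C}k^jh(k)e^{-ikt}\,dk=\frac{j!}{i^{\,j+1}}\,h(0).\tag{7}
$$
Taking $j=2$ and $h=1/Q$ proves the limit in (2).

**Failure of $(*)$.** Suppose $(*)$ holds for all large $t$. Since $te^{-\lambda t}\operatorname{Ei}(\lambda t)\to1/\lambda$, while $t\,\mathcal S(t)\to0$ by (2), we get $c_3=0$. Then $t^3\mathcal S(t)\to0$, contradicting (2). ∎

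## 4. Proof of Theorem 2

Since $M\varphi^\epsilon=\varphi^\epsilon$, formula (3) gives
$$
\langle(\varphi^\epsilon,0),R(z)(0,\zeta_2)\rangle=\frac{4\pi\mathsf ec}{mD(z)}\int G_z\,\overline{\varphi^\epsilon}\cdot\zeta_2
=\frac{4\pi\mathsf ec}{m}\,\frac{\chi_\epsilon(z)}{D(z)}\;n\cdot(\bar\zeta_1\wedge\zeta_2).
$$
To find $\chi_\epsilon$, use polar coordinates with $|x|=cy$ and $u=n\cdot x/|x|$. Averaging around the axis $n$ replaces $x/|x|$ by $un$, so
$$
\chi_\epsilon(z)=\int_0^\infty\frac y2\,e^{(iz-\epsilon)y}\int_{-1}^1\Bigl(1+\frac{i\epsilon u}{\nu}\Bigr)e^{i\nu yu}\,du\,dy
=\frac1{\nu^2-(z+i\epsilon)^2}+\eta_\epsilon(z),
$$
where
$$
\eta_\epsilon(z)=\frac{\epsilon}{\nu^2}\int_0^\infty e^{(iz-\epsilon)y}\Bigl(\cos\nu y-\frac{\sin\nu y}{\nu y}\Bigr)dy .
$$
These functions are continuous up to the real axis, so (4) applies. For real $k$, replacing $k$ by $-k$ conjugates $\chi_\epsilon(k)/D(k)$. Hence $\mathcal A^\epsilon(-t)=\overline{\mathcal A^\epsilon(t)}$.

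The bracket in $\eta_\epsilon$ is bounded by $2$, so Plancherel's theorem gives
$$\|\eta_\epsilon\|_{L^2(\mathbb R)}^2\le4\pi\epsilon/\nu^4 .$$
Also $k/D(k)\in L^2(\mathbb R)$. By the Cauchy–Schwarz inequality, $\eta_\epsilon$ contributes only $O(\sqrt\epsilon)$ to (4). Therefore
$$
\frac{m}{4\pi\mathsf ec}\,\mathcal A^\epsilon(t)=\int_0^\infty w_\epsilon(k)e^{-ikt}\,dk+O(\sqrt\epsilon),\tag{8}
$$
with the rational function
$$
w_\epsilon(k)=\frac k{\pi i}\left[\frac1{D(k)\bigl(\nu^2-(k+i\epsilon)^2\bigr)}-\frac1{D(-k)\bigl(\nu^2-(k-i\epsilon)^2\bigr)}\right].
$$

Let $t\ge0$ and $0<\epsilon<\min(\gamma,\nu/2)$. Rotate the half-line in (8) onto $\mathcal C$. Exactly two poles are crossed, $\omega-i\gamma$ and $\nu-i\epsilon$, and both are simple. Their contributions are
$$
\frac{2e^{-bt}}{(2+3\tau b)\bigl(\nu^2+(b-\epsilon)^2\bigr)}
\qquad\text{and}\qquad
\frac{(\nu-i\epsilon)\,e^{-i\nu t-\epsilon t}}{\nu\,D(\nu-i\epsilon)}.
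$$
As $\epsilon\downarrow0$, these tend to the first two terms in the theorem.

All poles stay a fixed distance from $\mathcal C$. So on $\mathcal C$ we have $|w_\epsilon(k)|\le C(1+|k|)^{-4}$, uniformly in $\epsilon$. By dominated convergence and the identity $D(-k)-D(k)=2i\tau k^3$, the integral over $\mathcal C$ tends to
$$
B(t)=\frac{2\tau}{\pi}\int_{\mathcal C}\frac{k^4e^{-ikt}}{(\nu^2-k^2)\,Q(k)}\,dk.\tag{9}
$$
The limit of $t^5B(t)$ follows from (7) with $j=4$. ∎

## 5. Comparison with the original argument

**What is no longer needed.** The proof in [1] passes through the first-order wave group and an integral representation of $(PL)^{-1/2}$ to reach a double integral (Lemmas A.2, A.3 and 2.5). It computes the runaway eigenvectors and the projected resolvent. It then performs two residue calculations and a further singular integration (Lemmas 3.1 and 3.2). For emission it also integrates along logarithmic cuts (Lemma 3.4).

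Here $P$ is never computed, because it only fixes the range of integration in (4). The survival amplitude is the single integral (5). The logarithmic part of the emission amplitude is removed by an $L^2$ bound before any contour is moved.

**The source of the error in $(*)$.** After Lemma 3.1 of [1], and again after Lemma 3.2, the Laplace transform of a rational function is taken to be a sum of exponentials. That is true of the inverse transform. The direct transform gives exponential integrals, and these make up the missing term $T$. By (2), this term cancels the $t^{-1}$ and $t^{-2}$ parts of the $\operatorname{Ei}$ term.

Omitting the final factor $P$ from $U(t)$ does not rescue $(*)$. It only adds a constant to $\mathcal S$, while the right side of $(*)$ tends to zero.

**Width and shift.** Put $x=\tau\lambda$. Then
$$x^2(x-1)=\tau^2\omega_0^2,\qquad \gamma=\frac{\tau\omega_0^2}{2x^2},\qquad \omega^2=\frac{\omega_0^2}{x}-\gamma^2 .$$
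For small charge, $x=1+\tau^2\omega_0^2+O(\tau^4)$, and so
$$
\gamma=\frac{\omega_0^2}{3mc^3}\,\mathsf e^2+O(\mathsf e^6),\qquad
\omega=\omega_0-\frac{5\omega_0^3}{18m^2c^6}\,\mathsf e^4+O(\mathsf e^8).
$$
These agree with the classical values [9, §16.7]. The coefficients $1/3$ and $-5/18$ replace the $2/3$ and $28/3$ printed in [1].
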